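# A short proof that ℵ₁-categoricity gives a model of size ℵ₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved in ZFC that an $\aleph_1$-categorical sentence of $L_{\omega_1\omega}(Q)$, or an $\aleph_1$-categorical $\mathrm{PC}_{\aleph_0}$ abstract elementary class, has a model of size $\aleph_2$. We prove both statements at once from a single definable-ultrapower construction. The proof does not invoke Keisler's completeness, omitting-types or many-models theorems, the López-Escobar theorem, Scott sentences, or the coding of stationary sets.

## 1. Introduction

Vocabularies are countable, and $Q$ means "there are uncountably many". An *abstract elementary class* (AEC) with Löwenheim–Skolem number $\aleph_0$ is a class $K$ of structures with a partial order $\le$ refining the substructure relation. Both are invariant under isomorphism, and they satisfy three axioms.

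* *Coherence.* If $A\subseteq B$ and $A,B\le C$, then $A\le B$.
* *Chains.* The union of a $\le$-chain is in $K$ and is the least upper bound of the chain.
* *Löwenheim–Skolem.* Every countable subset of $B\in K$ lies in a countable $A\le B$.

The AEC is $\mathrm{PC}_{\aleph_0}$ if $K$ and $\{(B,A):A\le B\}$ are the classes of reducts of the models of two $L_{\omega_1\omega}$-sentences, $\chi_K$ and $\chi_\le$, in larger vocabularies.

**Theorem.** *Let $K$ be a $\mathrm{PC}_{\aleph_0}$ AEC with Löwenheim–Skolem number $\aleph_0$, and let $\psi$ be an $L_{\omega_1\omega}(Q)$-sentence in its vocabulary. Suppose that, up to isomorphism, $K$ contains exactly one model of $\psi$ of size $\aleph_1$. Then $K$ contains a model of $\psi$ of size $\aleph_2$.*

Taking $\psi$ to be valid, or $K$ to be all structures under $\subseteq$, gives the two parts of Shelah's result [S3, Conclusion 3.18]. By downward Löwenheim–Skolem, no sentence of $L_{\omega_1\omega}(Q)$ has exactly one uncountable model. This was Baldwin's conjecture.

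### Previous proofs

Shelah proved the result for sentences under $\diamondsuit$ in [S1], and both results in ZFC in [S2], revised as [S3]. For expositions of this area see [Mak, B, Mar]. The simplest ZFC proof I know is Shelah's, which has five stages.

1. Keisler's theorem [K], that uncountably many types in a countable fragment give $2^{\aleph_1}$ models, bounds the number of types.
2. Undefinability of well-order, in its form for uncountable models, gives a model with countably many infinitary types.
3. The class is replaced by an $\aleph_0$-categorical class, which must again be $\mathrm{PC}_{\aleph_0}$.
4. Undefinability of well-order is applied to the new class. This gives a descending chain of countable models whose intersection is a model.
5. Copies of this chain and of a "maximal triple" are used to code stationary sets into models. Hence there is no maximal triple, and the theorem follows.

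The quantifier $Q$ is handled by an auxiliary operation on models and an associated notion of limit model. Baldwin and Larson [BL] reproved the theorem in stage 1 using iterated generic ultrapowers of models of set theory.

### What is new

Stages 1–4 are replaced by one construction, proved from scratch: a chain of end extensions, none of which has a least new element. The absence of a least new element does two jobs at once. It makes suitable initial segments $L_{\infty\omega}$-elementary, and it lets us enlarge each member of the chain while avoiding any given point outside it.

The union of the chain is therefore already the model needed for the last step. There is no new $\mathrm{PC}_{\aleph_0}$ class to present, and no descending chain to extract and reassemble. Stage 5 reduces to comparing two filtrations at one index.

Several ideas are borrowed. The definable ultrapower goes back to Skolem and MacDowell–Specker. End extensions of the kind in Lemma 1 are due to Keisler [K] and Krivine–McAloon [KM]. The hierarchy of types in Section 4 follows Morley [Mo]. Running a back-and-forth argument down a descending sequence of ranks, and the triples of Section 5, come from Shelah's proofs [S1, S2]. Those proofs also give many-models statements, which we neither need nor reprove.

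### Conventions and standard facts

Formulas have finitely many free variables, and nullary relation symbols are allowed. For a set $\Phi$ of formulas, the *$\Phi$-type* of an $n$-tuple records which formulas $\varphi(x_1,\dots,x_n)\in\Phi$ it satisfies and which it does not. We write $A\prec_\infty B$ for $L_{\infty\omega}$-elementary substructure.

Besides Łoś's theorem, we use only these textbook facts (see [Mar] for the first three).

* The elementary chain theorem holds for first-order logic and for $\prec_\infty$.
* If $A\subseteq B$ and some back-and-forth system between $A$ and $B$ contains $(\bar a,\bar a)$ for every finite $\bar a$ in $A$, then $A\prec_\infty B$.
* Countable $L_{\infty\omega}$-equivalent structures are isomorphic.
* Two continuous increasing $\omega_1$-chains of countable sets with the same union agree on a closed unbounded (club) set of indices.

## 2. End extensions with no least new element

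**Lemma 1.** *Let $\mathfrak M=(\omega_1,<,\dots)$ satisfy a sentence $\theta\in L_{\omega_1\omega}(Q)$. Then $\theta$ has a linearly ordered model $\mathfrak N$ which is the union of a continuous, strictly increasing, first-order elementary chain $(I_\alpha)_{\alpha<\omega_1}$ of countable initial segments, such that no $\mathfrak N\setminus I_\alpha$ has a least element.*

*If moreover $\Phi\subseteq L_{\omega_1\omega}$ is countable and $\mathfrak M$ realizes uncountably many $\Phi$-types, then $\mathfrak N$ can be chosen to omit one of them.*

**Proof.** *Reduction to first-order logic.* If $\Phi$ is given, fix $k$ such that the $k$-tuples realize uncountably many types. List the formulas of $\Phi$ in $x_1,\dots,x_k$ as $\varphi_0,\varphi_1,\dots$, and identify the type of $\bar a$ with $\{n:\varphi_n(\bar a)\}\subseteq\omega$.

Expand $\mathfrak M$ by constants for the ordinals $\le\omega$, and by a predicate $R_\sigma$ naming each subformula $\sigma$ of $\theta$ or of $\bigwedge_n\varphi_n$. For each conjunction $\sigma=\bigwedge_n\sigma_n$ among these, add a predicate $T_\sigma(z,\bar x)$ meaning "$z<\omega$ and $\sigma_z(\bar x)$". The first-order theory of $\mathfrak M$ now contains
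$$T_\sigma(n,\bar x)\leftrightarrow R_{\sigma_n},\qquad R_\sigma\leftrightarrow(\forall z<\omega)\,T_\sigma(z,\bar x),\qquad R_{Qy\,\rho}\leftrightarrow\forall z\,(\exists y>z)\,R_\rho,$$
and the evident clauses for atomic formulas, $\neg$ and $\exists$. By induction, each $R_\sigma$ is equivalent to $\sigma$ in any model of this theory in which

$(*)$ the predecessors of $\omega$ are just $0,1,2,\dots$, and a set is unbounded if and only if it is uncountable.

Let $I_0$ be a countable elementary substructure of $\mathfrak M$. Below, "definable" means first-order definable with parameters. Only countably many sets are definable in $I_0$, so we can fix $p\subseteq\omega$ that is not. If $\Phi$ is given, take $p$ to be a type realized in $\mathfrak M$.

*One extension.* Let $I$ be $I_0$ or a countable elementary end extension of it, with $p$ not definable in $I$. We construct a countable proper elementary end extension $I'$ of $I$, with no least new element, in which $p$ is still not definable.

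Call an unbounded definable subset of $I$ a *condition*. Any condition $X$ can be shrunk in each of the following two ways.

**(a)** *For each definable $g:I\to I$ there is a condition $Y\subseteq X$ on which either $g$ is constant, or $g>h$ for some definable, nondecreasing, unbounded $h:I\to I$.*

We check this in $\mathfrak M$. Since $h$ is defined uniformly from $g$ and $X$, the conclusion transfers to $I$. If $g$ is bounded on $X$, it is constant on an unbounded subset of $X$. Otherwise put
$$h(x)=\sup\{g(y):y\in X,\ y<x\},\qquad Y=\{x\in X:g(x)>h(x)\}.$$
Then $h$ is nondecreasing and unbounded. For any $b$, the least $x\in X$ with $g(x)>h(b)$ satisfies $x\ge b$ and $h(x)\le h(b)$, so it lies in $Y$. Thus $Y$ is unbounded.

**(b)** *For each first-order $\varphi(x,z)$ with parameters there are $n<\omega$ and a condition $Y\subseteq X$ such that, for all $x\in Y$, $\varphi(x,n)$ holds if and only if $n\notin p$.*

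Otherwise $p$ would be the definable set $\{n<\omega:\varphi(x,n)\text{ holds for unboundedly many }x\in X\}$.

Choose conditions $X_0\supseteq X_1\supseteq\cdots$ that deal with all the countably many $g$ and $\varphi$. By (a) applied to characteristic functions, they generate an ultrafilter $U$ on the definable subsets of $I$. Its members are unbounded, so it contains every nonempty definable final segment.

Let $I'$ consist of the definable functions $I\to I$ modulo $U$. Łoś's theorem applies because least witnesses are definable. So $I\prec I'$, and the class of the identity function is new.

If $[g]$ is new, (a) gives $h$ with $b<[h]<[g]$ for every $b\in I$. Thus $I'$ is an end extension with no least new element. A subset of $\omega$ definable in $I'$ has the form $\{n:\{x:\varphi(x,n)\}\in U\}$, so it differs from $p$ by (b).

*Iteration.* Put $I_{\alpha+1}=I_\alpha'$, take unions at limits, and let $\mathfrak N=\bigcup_{\alpha<\omega_1}I_\alpha$. The set $p$ stays undefinable in each union, since a definition has only finitely many parameters. The model $\mathfrak N$ satisfies $(*)$, and hence $\theta$. The $\Phi$-type of each $k$-tuple of $\mathfrak N$ is definable using $T_{\bigwedge_n\varphi_n}$, so it is not $p$. ∎

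## 3. Bookkeeping for Q

Assume the hypotheses of the Theorem. Name each subformula of $\psi$ by a new predicate, and axiomatize each predicate in terms of those for the immediate subformulas. Let $K$ and $\le$ ignore the new predicates, except that $\le$ must still refine $\subseteq$. Each model of $\psi$ has exactly one expansion satisfying the new axioms, so the hypotheses and conclusion are unaffected. We may therefore assume
$$\psi=\psi_0\wedge\bigwedge_i\forall\bar x\,\big(R_i(\bar x)\leftrightarrow Qy\,S_i(\bar x,y)\big),$$
where $\psi_0\in L_{\omega_1\omega}$ and the $R_i,S_i$ are atomic. Let $M\in K$ be the model of $\psi$ of size $\aleph_1$.

In any structure, call $\{y:S_i(\bar a,y)\}$ a *fibre*. Label it *large* if $R_i(\bar a)$ holds, and *small* otherwise. So $\psi$ says that $\psi_0$ holds, large fibres are uncountable, and small fibres are countable. Define:

* $A\preceq B$ if $A\le B$, $A\prec_\infty B$, and no small fibre of $A$ gains an element in $B$;
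* $A\lhd B$ if $A\preceq B$, $A\ne B$, and every large fibre of $A$ gains an element in $B$.

The relation $\preceq$ is a partial order satisfying the coherence and chain axioms, as one checks for each of its three clauses separately. Either of $A\preceq B\lhd C$ and $A\lhd B\preceq C$ implies $A\lhd C$.

Let $\mathcal C$ be the class of countable members of $K$ that are $L_{\infty\omega}$-equivalent to $M$. We have three facts.

**(F1)** All members of $\mathcal C$ are isomorphic, and $\mathcal C$ is closed under unions of countable $\preceq$-chains.

**(F2)** If $(A_\alpha)_{\alpha<\omega_1}$ is a $\preceq$-chain in $\mathcal C$ with $A_\alpha\lhd A_{\alpha+1}$ for all $\alpha$, then its union is isomorphic to $M$.

**(F3)** The union of a $\preceq$-chain of models of $\psi$ is a model of $\psi$.

The first follows from the standard facts. In (F2) and (F3), the union satisfies $\psi_0$ by the elementary chain theorem, and its small fibres are countable because they never grow. Its large fibres grow $\aleph_1$ times in (F2), and are already uncountable in (F3). So the union satisfies $\psi$, and categoricity gives (F2).

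## 4. A filtration that can avoid any point

**Proposition 2.** *$M$ is the union of a continuous $\preceq$-chain $(M_\alpha)_{\alpha<\omega_1}$ in $\mathcal C$ with the following property. For every $\alpha$ and every $a\in M\setminus M_\alpha$, there is $A\in\mathcal C$ with $M_\alpha\lhd A\preceq M$ and $a\notin A$.*

**Proof.** Take the universe of $M$ to be $\omega_1$.

*Step 1: types.* For every countable $\Phi\subseteq L_{\omega_1\omega}$, the model $M$ realizes only countably many $\Phi$-types. Otherwise, apply Lemma 1 to an expansion of $(M,<)$ satisfying $\psi\wedge\chi_K$. This gives a model of $\psi$ in $K$, of size $\aleph_1$, that omits a type realized in $M$, contrary to categoricity.

We can therefore define countable sets $\Phi_\gamma$ for $\gamma<\omega_1$. Let $\Phi_0$ be the set of atomic formulas, take unions at limits, and put
$$\Phi_{\gamma+1}=\Phi_\gamma\cup\Big\{\exists x_{n+1}\bigwedge q\ :\ n<\omega,\ q\text{ the }\Phi_\gamma\text{-type of an }(n+1)\text{-tuple of }M\Big\}.$$
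Write $\bar a\sim_\gamma\bar b$ if $\bar a$ and $\bar b$ have the same length and the same $\Phi_\gamma$-type. Then:

**(1)** Each $\sim_\gamma$ is an equivalence relation that preserves atomic formulas.

**(2)** If $\beta<\gamma$ and $\bar a\sim_\gamma\bar b$, then for every $a$ there is $b$ with $\bar aa\sim_\beta\bar bb$.

Write $M|\gamma$ for the restriction of $M$ to $\{x:x<\gamma\}$. There is a club $C\subseteq\omega_1$ such that every $\gamma\in C$ satisfies:

**(3)** $M|\gamma\le M$.

**(4)** A fibre with parameters below $\gamma$ lies below $\gamma$ if it is small, and has elements cofinal in $\gamma$ if it is large.

**(5)** If $\beta$ and $\bar a$ are below $\gamma$, then for every $a$ there is $a'<\gamma$ with $\bar aa\sim_\beta\bar aa'$.

For (3), write $M$ as the union of a continuous $\le$-chain of countable structures. Conditions (4) and (5) require $\gamma$ to be closed under countably many witnesses for each finite tuple of ordinals. In (5) this uses that $\sim_\beta$ has only countably many classes.

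*Step 2: a new ordering of $M$.* Expand $M$ by $<$, by $C$, by the relations $\bar x\sim_z\bar y$ (one for each length), and by symbols witnessing $\chi_K$. For each $\gamma\in C$, choose an expansion of $(M,M|\gamma)$ satisfying $\chi_\le$. Add its extra symbols too, with $\gamma$ as a further argument.

A single sentence $\theta\in L_{\omega_1\omega}(Q)$ now asserts:

* $\psi$, $\chi_K$ and (1)–(5), with (3) expressed through $\chi_\le$;
* $C$ is unbounded, and whenever $C$ has an element $\le x$, it has a largest such element.

Apply Lemma 1 to get $\mathfrak N$ and $(I_\alpha)$, and let $N$ be the reduct of $\mathfrak N$ to the vocabulary of $M$. By categoricity $N\cong M$, so it suffices to prove the proposition for $N$. From now on $<$, $C$ and $\sim$ are interpreted in $\mathfrak N$, where (1)–(5) hold.

*Step 3: $N|c\preceq N$ for every $c\in C\setminus I_0$.* By (3) and (4), we need only show $N|c\prec_\infty N$. Since $N\setminus I_0$ has no least element, there is a sequence $c>c_0>c_1>\cdots$. Consider the pairs
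$$(\bar a,\bar b)\quad\text{with }\bar a\text{ in }N|c,\ \ \bar b\text{ in }N,\ \text{ and }\bar a\sim_{c_n}\bar b\text{ for some }n.$$
By (1), they preserve atomic formulas and include every $(\bar a,\bar a)$. They have the forth property by (2), passing from $c_n$ to $c_{n+1}$. For the back property, let $b\in N$. By (2) there is $a\in N$ with $\bar aa\sim_{c_{n+1}}\bar bb$, and by (5) we may take $a<c$. So these pairs form the required back-and-forth system.

*Step 4: the filtration.* Fix $\alpha\ge1$, and let $N_\alpha$ be the restriction of $N$ to $I_\alpha$. As $I_\alpha\prec\mathfrak N$, the set $C\cap I_\alpha$ is cofinal in $I_\alpha$ and has no largest element. So $N_\alpha$ is the union of the structures $N|c$ for $c\in C\cap(I_\alpha\setminus I_0)$. Step 3, coherence and the chain axiom give $N_\alpha\preceq N$. Hence $(N_\alpha)_{1\le\alpha<\omega_1}$ is a continuous $\preceq$-chain in $\mathcal C$ with union $N$.

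Given $a\in N\setminus I_\alpha$, let $c$ be the largest element of $C$ with $c\le a$. Then $c\notin I_\alpha$, so $N_\alpha\preceq N|c\preceq N$. Also $N|c$ is countable and does not contain $a$.

Since $N\setminus I_\alpha$ has no least element, there is $d<c$ outside $I_\alpha$. So $N|c\ne N_\alpha$, and by (4) every large fibre of $N_\alpha$ gains an element between $d$ and $c$. Thus $N_\alpha\lhd N|c$, and the chain $(N_{1+\alpha})_{\alpha<\omega_1}$ is as required. ∎

## 5. Proof of the Theorem

By Proposition 2, some member of $\mathcal C$ has a $\lhd$-extension in $\mathcal C$. By (F1), every member has one.

A *triple* is $(A,B,a)$ with $A\preceq B$ in $\mathcal C$ and $a\in B\setminus A$. In particular, triples exist.

**Lemma 3.** *For every triple $(A,B,a)$ there is a triple $(A',B',a)$ with $A\lhd A'$ and $B\lhd B'$.*

**Proof.** Replacing $B$ by a $\lhd$-extension, we may assume $A\lhd B$. By (F1), we can build a continuous chain $(P_\alpha)_{\alpha<\omega_1}$ in $\mathcal C$, and points $a_\alpha$, with
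$$(P_\alpha,P_{\alpha+1},a_\alpha)\cong(A,B,a)\qquad\text{for every }\alpha.$$
By (F2), we may assume that its union is $M$. Choose $\alpha$ with $P_\alpha=M_\alpha$. The lemma is invariant under isomorphism, so we may assume $(A,B,a)=(M_\alpha,P_{\alpha+1},a_\alpha)$.

Proposition 2 gives $A'\in\mathcal C$ with $A\lhd A'\preceq M$ and $a\notin A'$. Choose $\beta>\alpha+1$ with $A'\subseteq P_\beta$, and put $B'=P_\beta$. Then $B\lhd B'$, and $A'\preceq B'$ by coherence. ∎

Start with any triple and apply Lemma 3 $\omega_1$ times, taking unions at limits. This gives triples $(A_\alpha,B_\alpha,a)$ with $A_\alpha\lhd A_{\alpha+1}$ and $B_\alpha\lhd B_{\alpha+1}$. The limit stages are triples by (F1) and the chain axiom.

By (F2), both $A^*=\bigcup_\alpha A_\alpha$ and $B^*=\bigcup_\alpha B_\alpha$ are isomorphic to $M$. Moreover $A^*\preceq B^*$ and $a\in B^*\setminus A^*$. So every copy of $M$ has a proper $\preceq$-extension that is again a copy of $M$.

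Now build a strictly increasing continuous $\preceq$-chain of copies of $M$, of length $\omega_2$. At a limit below $\omega_2$, the union lies in $K$, has size $\aleph_1$, and satisfies $\psi$ by (F3). It is therefore a copy of $M$, and the construction continues. The union of the whole chain lies in $K$, satisfies $\psi$, and has size $\aleph_2$. ∎

## 6. A remark on larger cardinals

Shelah also has a version for an AEC categorical in $\lambda^+$ [S3, Theorem 3.11]. Its proof starts from the following assumptions [S3, Remark 3.12(2)], which take the place of Sections 2–4. Vocabularies may now be uncountable.

* There is a *superlimit* $M^*$ of size $\lambda\ge\mathrm{LS}(K)$. In particular, $M^*$ has a proper extension isomorphic to itself, and its copies are closed under unions of chains of length $<\lambda^+$.
* The AEC, and the copies of $M^*$ among structures of size $\lambda$, are defined as reducts by $L_{\mu^+\omega}$-sentences.
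* Every $L_{\mu^+\omega}$-sentence with a model of order type $\lambda^+$ in which $|P|=\lambda$ has a non-well-ordered model of size $\lambda$ in which $|P|=\lambda$.

Section 5 applies here too. As in [S3], encode a continuous strictly increasing $\lambda^+$-chain of copies of $M^*$, with witnessing expansions and bijections onto $P$. The third assumption gives a non-well-ordered strictly increasing chain $(N_c)$ of copies of $M^*$, in which each point enters at a least index.

Let $J$ be the well-ordered initial part of the index set. Put $D=\bigcup_{c\in J}N_c\cong M^*$, and put $E=N_e$ for some $e\notin J$. There is no least index outside $J$. So each $a\in E\setminus D$ is avoided by some $N_c$ with $D<N_c\le E$.

A continuous $\lambda^+$-chain whose successive pairs are copies of $(D,E)$ therefore has the property in Proposition 2. Here $\mathcal C$ is the class of copies of $M^*$, and $\preceq,\lhd$ are $\le,<$. Section 5, with $\lambda^+,\lambda^{++}$ in place of $\omega_1,\omega_2$, then gives a model of size $\lambda^{++}$.
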